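\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\begin{center}
\textbf{THREE-LOOP RESUMMED COEFFICIENT FUNCTION\\[2pt]
FOR A EUCLIDEAN SHAPE FUNCTION}\\[9pt]
Claude. Autonomous unpublished manuscript\\[18pt]
\textbf{Abstract}
\end{center}

We evaluate at N$^3$LL$'$ accuracy the coefficient function that converts a shape function defined by a Euclidean correlator into the threshold distributions of inclusive $B$ decays. Earlier results had next-to-leading logarithmic or one-loop accuracy. The correlator contains a Wilson line slightly off the light cone. We show that, at leading power and to all orders, it equals the light-cone shape function times the jet function of a boosted heavy quark. This gives the three-loop matching of the HQET quasi-shape function and shows that the coefficient function depends only on short distances. It also gives a relation between the correlator and the decay spectrum that needs no lattice perturbation theory.

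\section{Introduction}

The subject of this note is the perturbative factor connecting a lattice computation of the shape function with the decays
\begin{equation}
B\to X_s+\gamma ,\qquad B\to X_u+l+\nu
\end{equation}
in the region $m_X^2\sim Q\Lambda$. Here $Q$ is twice the hadronic energy and $\Lambda$ is the QCD scale. The shape function \cite{shape} is
\begin{equation}
\varphi(k_+)=\langle B|\bar h_v\,\delta(k_+-iD_+)\,h_v|B\rangle ,
\qquad \langle B|\bar h_vh_v|B\rangle=1 .
\end{equation}
We take the meson at rest and set $n_\pm=(1,0,0,\pm1)$, $k_\pm=n_\pm\cdot k$. The hadron mass is removed from the phase of the static field $h_v$, so $\varphi$ has support at $k_+\le0$.

Aglietti \cite{Agl} resummed the coefficient function at next-to-leading logarithmic (NLL) accuracy, for a shape function with a lattice-like cut-off. He found it to be dominated by short distances and conjectured that this holds to all orders. His result assumes a lattice theory of light-like Wilson lines and a one-loop lattice computation, neither of which was available.

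Since then, the relation between the spectra and the light-cone shape function in the $\overline{\rm MS}$ scheme has reached N$^3$LL$'$ accuracy \cite{jet3,soft3,DNT,hard3}. This means three-loop constants and non-cusp anomalous dimensions, with the four-loop cusp anomalous dimension. That shape function cannot be computed directly on a lattice, and its relation to Euclidean quantities is known far less accurately. Xiong et al.\ have matched it to a quasi-shape function, first in full QCD \cite{Xiong1} and then in the heavy-quark effective theory (HQET) \cite{Xiong2}. Both computations are at one loop, and we know of no result beyond that order.

We work with the correlator
\begin{equation}
G=\langle B|\bar h_v(z)\,[z,0]\,h_v(0)|B\rangle ,\qquad
\tau\equiv i\,v\cdot z,\quad \ell\equiv\sqrt{-z^2},\quad w\equiv\frac{\tau}{\ell},
\label{G}
\end{equation}
where $[z,0]$ is a straight Wilson line and $|w|\gg1$. The parameter $w$ takes over the role of the cut-off of ref.~\cite{Agl}. We obtain:
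\begin{enumerate}
\item an all-order factorization of $G$, eq.~(\ref{fact});
\item its matching to the light-cone shape function at three loops, eq.~(\ref{three}), two orders beyond ref.~\cite{Xiong2};
\item the coefficient function from $G$ to the physical distributions at N$^3$LL$'$, eq.~(\ref{main});
\item a three-loop relation between the bare lattice correlator and the spectrum, free of renormalization constants and of the linear renormalon, eq.~(\ref{finite}).
\end{enumerate}

No new multi-loop integral is needed, because the matching factor turns out to be the heavy-quark jet function of ref.~\cite{FHMS}, known at two \cite{JSS} and three loops \cite{CBMS}. Ji, Liu and Su \cite{JLS} met the same function in the threshold limit of quasi-parton distributions and proved its continuation to space-like distances. Their work is the closest to ours in method. The separation of modes follows refs.~\cite{BPS,FHMS}. Moving static quarks were proposed as substitutes for light-like lines in ref.~\cite{JLL}, for a different soft function. The use of Euclidean four-point functions for inclusive decays goes back to refs.~\cite{latt,Hash}.

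Throughout, ``to all orders'' refers to an expansion by regions in dimensional regularization, the sense in which the factorization of the decay spectrum itself is established. The $n_l$ light flavours are massless.

Section 2 collects the known results for the QCD distribution. The factorization of $G$ is derived in sec.~3. In sec.~4 the collinear factor is identified and the result is checked. The coefficient function is given in sec.~5, and sec.~6 contains the conclusions.

\section{The QCD distribution}

Consider the radiative decay, for which $Q=m_b$. Let $\boldsymbol\varphi(P_+)$ be the spectrum in $P_+=m_B-2E_\gamma$, divided by the Born width of ref.~\cite{Agl} with $\mu_b=m_b$. We use the Laplace transforms
\begin{equation}
\mathbf f(\tau)=\int dP_+\,e^{-\tau P_+}\boldsymbol\varphi(P_+),\qquad
S(\tau)=\int dk_+\,e^{\tau k_+}\varphi(k_+).
\end{equation}
Up to terms of order $1/N$, $\mathbf f$ is the Mellin moment of index $N=Q\tau$ in the variable $2E_\gamma/m_B$. We set $n=e^{\gamma_E}N$. The function $S$ is the matrix element (\ref{G}) for $z$ along $n_+$.

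At leading power in $1/N$ and $\Lambda/Q$ one has \cite{KS,BPS}
\begin{equation}
\mathbf f(\tau)=H(Q,\mu)\,J(\tau/Q,\mu)\,S(\tau,\mu),
\label{qcd}
\end{equation}
where $H$ is the hard factor and $J$ is the massless jet function. The semileptonic structure functions at fixed $Q$ obey the same formula with different $H$. The evolution equations are
\begin{equation}
\frac{d\ln J}{d\ln\mu}=4\Gamma\ln\frac{\mu}{\mu_J}+\gamma_J,\qquad
\frac{d\ln S}{d\ln\mu}=-2\Gamma\ln\frac{\mu}{\mu_S}+\gamma_S,
\label{rge}
\end{equation}
with $\mu_J=Q/\sqrt n$ and $\mu_S=Q/n$.

We expand in $a=\alpha_S/4\pi$, with
\begin{equation}
\frac{da}{d\ln\mu}=-2\sum_{k\ge0}\beta_ka^{k+2},\qquad
\beta_0=11-\tfrac23n_l,\quad \beta_1=102-\tfrac{38}3n_l .
\end{equation}
Anomalous dimensions are written as $\Gamma=\sum_{k\geq0}\Gamma_ka^{k+1}$, and similarly for the $\gamma$'s. The boundary values are $h=\ln H|_{\mu=Q}=\sum_{k\ge1}h_ka^k$ and $j=\ln J|_{\mu=\mu_J}=\sum_{k\ge1}j_ka^k$. For three colours, the results of refs.~\cite{cusp4,jet2,jet3,soft3} read
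\begin{align}
\Gamma&=\tfrac{16}3a+(66.473-5.9259\,n_l)a^2+(1174.90-183.187\,n_l-0.790\,n_l^2)a^3\notag\\
&\quad+(20702-5171.9\,n_l+195.58\,n_l^2+3.272\,n_l^3)a^4,\notag\\
\gamma_J&=8a+(11.644-17.799\,n_l)a^2+(407.56-170.693\,n_l+1.451\,n_l^2)a^3,\notag\\
\gamma_S&=\tfrac{16}3a+(136.117-3.3194\,n_l)a^2+(2338.26-286.147\,n_l-0.385\,n_l^2)a^3,\notag\\
j&=0.56035\,a-(0.5411+7.1914\,n_l)a^2+(225.33-114.199\,n_l+9.4972\,n_l^2)a^3.
\label{input}
\end{align}
The exact one-loop constants are $j_1=C_F(7-2\pi^2/3)$ and, for the radiative decay, $h_1=-C_F(12+\pi^2/6)$. The hard factors of both decays are given through three loops in ref.~\cite{hard3}.

\section{The shape function}

Introduce the vector
\begin{equation}
e=(1,0,0,u)=\frac{1+u}2\,n_++\frac{1-u}2\,n_-
\end{equation}
and a colour-triplet field $\psi$ with Lagrangian $\psi^\dagger\,ie\cdot D\,\psi$. Its propagator is $\theta(x^0)\,\delta^3(\vec x-\vec u x^0)\,[x,0]$. With the current $O=\psi^\dagger h_v$ we therefore have, for $z=x^0e$,
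\begin{equation}
G=\int d^3x\,\langle B|T\,O^\dagger(x)\,O(0)|B\rangle ,\qquad w^2=\frac1{1-u^2}.
\label{four}
\end{equation}
Two cases are accessible in Euclidean space.
\begin{itemize}
\item[$i)$] $u<1$ and $x^0=-it$. The field $\psi$ is a static quark with velocity $u$, whose lattice theory is formulated in ref.~\cite{moving}. Then $G$ is a four-point function of a meson at rest, with $\tau=t$ and $\ell=t/w$.
\item[$ii)$] $u>1$ and $x^0=\nu$ real. In the frame where $z$ is purely spatial, the four-velocity of the meson has the component $v^z=(u^2-1)^{-1/2}$. The Fourier transform of $G$ is the quasi-shape function of ref.~\cite{Xiong2}, with $\tau=i\nu$ and $\ell=|\nu|/v^z$. Negative $\nu$ follows by complex conjugation.
\end{itemize}
In both cases $\ell>0$ and ${\rm Re}\,\tau\ge0$.

We shall show that, for $|w|\to\infty$ at fixed $\tau$,
\begin{equation}
G(\tau,\ell,\mu)=\cB(\ell,\mu)\,S(\tau,\mu)+O(1/w^2),
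\label{fact}
\end{equation}
up to logarithms in the remainder. All three functions are in the $\overline{\rm MS}$ scheme, and
\begin{equation}
\cB=\frac1{N_c}\langle0|\,{\rm tr}\,T\,[z+\infty n_-,z]\,[z,0]\,[0,-\infty n_-]\,|0\rangle .
\label{Bdef}
\end{equation}
The derivation has five steps.

\begin{enumerate}
\item \emph{There are no Glauber or potential regions.}
Let the meson be created and annihilated by local heavy--light operators. All the external points of a graph then lie on a contour made of three segments, with directions $v$, $z$, $v$. Write the Euclidean position-space propagators as Gaussians with Schwinger parameters, and integrate over the interior vertices. The result is a polynomial in the remaining points $x_i$ times $e^{-F}$, where
\begin{equation}
F=\sum_{i<j}c_{ij}\,(x_i-x_j)^2,\qquad c_{ij}\ge0 .
\label{F}
\end{equation}
To see the positivity, integrate over one vertex joined to its neighbours with weights $c_i>0$. This adds $c_ic_j/\sum_kc_k$ to the weight of each pair of neighbours, so no subtraction ever occurs.

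If $x_j$ follows $x_i$ on the contour, then $x_j-x_i$ is a combination of $z$ and $v$ with non-negative coefficients. Hence
\begin{equation}
F=F_1\ell^2+2F_2\tau+F_3,\qquad F_1,F_2,F_3\ge0 .
\end{equation}
This form defines the continuation to ${\rm Re}\,\tau\ge0$, where
\begin{equation}
|F|\ge\frac{F_1\ell^2+2F_2|\tau|+F_3}{\sqrt2}.
\end{equation}
Glauber and potential regions arise from cancellations among the terms of $F$ \cite{regions}, which this bound excludes. Only rescalings of the integration variables have to be considered.

\item \emph{Two regions remain.}
A loop momentum feels the contour only through $v\cdot k$ and $e\cdot k$. The vectors $v$ and $e$ have rapidities $0$ and $\ln2|w|$. If the rapidity of $k$ is far from both values, both vectors may be replaced by null ones.

Outside the interval between the two rapidities, they become the same null vector and the contribution vanishes. Inside it, $v\to n_-/2$ and $e\to n_+$. The expanded integrand is then homogeneous under $k_-\to c^2k_-$, $k_\perp\to ck_\perp$, so the integral is scaleless. At either end of the interval, the only available scales are set by $k\cdot z\sim1$ and by the hadron. This leaves
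\begin{equation}
(k_+,k_-,k_\perp)\sim\frac{(1,1,1)}{|\tau|}\ \ \text{(soft)},\qquad
(k_+,k_-,k_\perp)\sim\frac{(1,|w|^2,|w|)}{|\tau|}\ \ \text{(collinear)}.
\end{equation}
We count $\Lambda\sim1/|\tau|$, so the meson contains only soft partons. The sum of a soft and a collinear momentum is collinear, and no further scaling is generated by combining the two. There is no hard region, since the theory contains no mass.

\item \emph{The two regions decouple.}
A collinear gluon puts $h_v$ off shell by $v\cdot k\simeq k_-/2\gg1/|\tau|$, and couples to it through $v\cdot A_c\simeq A_{c-}/2$. These attachments sum to a Wilson line $W$ along $n_-$, so that $O\to\psi^\dagger Wh_v$. The bare coefficient of this operator is 1, because there is no hard region.

Only $k_+$ has the same size in the two regions. At leading power, soft gluons therefore couple to $\psi$ and to the collinear partons only through $A_{s+}(\bar x)$, where $\bar x=(n_-\cdot x)\,n_+/2$. Let $Y$ be the soft Wilson line along $n_+$, which satisfies $D_{s+}Y=0$. The substitution \cite{BPS}
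\begin{equation}
\psi\to Y(\bar x)\psi,\qquad q_c\to Y(\bar x)q_c,\qquad A_c\to Y(\bar x)A_cY^{-1}(\bar x)
\end{equation}
removes the soft field from the Lagrangian of $\psi$, $q_c$ and $A_c$. It turns the current into $(\psi^\dagger W)(Y^{-1}h_v)$. These steps are algebraic and hold for real or imaginary time. Equation (\ref{four}) becomes
\begin{equation}
G=\langle B|\,(\bar h_vY)(\bar z)\;M\;(Y^{-1}h_v)(0)\,|B\rangle ,
\end{equation}
where $M$ is the vacuum expectation value of the collinear Wilson line in eq.~(\ref{Bdef}). By colour conservation, $M$ is $\cB$ times the unit matrix. Since $Y(\bar z)Y^{-1}(0)=[\bar z,0]$ and $\bar z=x^0n_+[1+O(1/w^2)]$, the remaining matrix element is $S(\tau)$. This is eq.~(\ref{fact}) for the bare functions.

\item \emph{There is no correction of order $1/w$.}
The expansions of $v\cdot k$ and $e\cdot k$ proceed in powers of $1/w^2$. Each soft--collinear interaction of relative order $1/w$ contains either one soft quark field, or one transverse soft field or derivative \cite{BCDF}. The collinear operator multiplying it then has non-zero quark number or one free transverse index. Its vacuum expectation value vanishes.

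\item \emph{Renormalization adds no finite factor.}
The correlator renormalizes multiplicatively, with a constant $Z_G(w)$ due to its two cusps \cite{BNS}. The functions $\cB$ and $S$ renormalize multiplicatively too, with constants $Z_{\cB}$ and $Z_S$ \cite{JSS,soft3}. By step 3, the ratio $Z_{\cB}Z_S/Z_G$ is finite at leading power. In the $\overline{\rm MS}$ scheme each of the three constants is 1 plus pure poles, and so is the ratio. The ratio is therefore equal to 1, which completes the derivation of eq.~(\ref{fact}).
\end{enumerate}

\section{The collinear factor}

The jet function of a boosted heavy quark, $m\tilde B(x,\mu)$ in the notation of ref.~\cite{CBMS}, differs from (\ref{Bdef}) in two respects. Its segment is time-like, with proper length $2x$, and both its null lines point to the future. The first difference was shown to be immaterial to all orders in ref.~\cite{JLS}, where the second was checked at two loops. We need both statements at three loops, and the following argument gives them at any order.

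Consider a graph for $\cB$ in the Minkowski version of (\ref{F}), with exponential $e^{-iF}$. Write $x_i=t_iz+s_in_-$, where $t_i=0$ or $1$ on the null lines and $s_i=0$ on the segment. Since $n_-^2=0$,
\begin{equation}
F=F_1z^2+2\,(n_-\cdot z)\sum_is_id_i,\qquad d_i=\sum_jc_{ij}(t_i-t_j).
\end{equation}
All the $d_i$ are non-negative on the null line at $z$, and non-positive on the one at $0$.

On either line, introduce the gaps between successive vertices, $s_i=\pm(\sigma_1+\dots+\sigma_i)$. The coefficient of $\sigma_k$ in $F$ is
\begin{equation}
p_k=\pm2\,(n_-\cdot z)\sum_{i\ge k}d_i ,
\end{equation}
and it has a fixed sign. It vanishes identically only if some connected subgraph is attached to this null line alone, and such a subgraph is zero because $n_-^2=0$. Otherwise $p_k\ne0$ in the interior of the integration domain. Each gap integral is then of the form
\begin{equation}
\int_0^\infty d\sigma\,\sigma^r e^{-ip\sigma}=\frac{r!}{(ip)^{r+1}},
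\end{equation}
and the $i0$ prescription plays no role.

Now reverse the line. This changes the sign of $p$, of each of the $r$ factors $\sigma$, and of one vertex factor $n_-^\mu$ per gap. The total sign is $(-1)^{2(r+1)}=1$. The remaining integrand is thus independent of the direction of either null line.

That integrand is a Laurent polynomial in $n_-\cdot z$. It is invariant under a rescaling of $n_-$, so it does not depend on $n_-\cdot z$ at all. By dimensional analysis in $d=4-2\epsilon$, the bare $l$-loop term is a constant times $(-z^2+i0)^{l\epsilon}$. It follows that
\begin{equation}
\cB(\ell,\mu)=m\tilde B(x=-i\ell/2,\mu).
\label{ident}
\end{equation}

We can now use the results of refs.~\cite{JSS,CBMS}. Define
\begin{equation}
L=\ln\frac\mu{\mu_B},\qquad \mu_B=\frac{2e^{-\gamma_E}}\ell .
\end{equation}
Then
\begin{equation}
\frac{d\ln\cB}{d\ln\mu}=2\Gamma L+\gamma_B,\qquad \ln\cB|_{L=0}=b=\sum_{k\ge1}b_ka^k,
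\label{rgeB}
\end{equation}
where, with $\beta_0$ as above,
\begin{align}
\gamma_B&=\tfrac{16}3a+(9.761-8.5325\,n_l)a^2+(154.56-108.965\,n_l-1.195\,n_l^2)a^3,\notag\\
b_1&=C_F\Big(4+\frac{\pi^2}6\Big),\notag\\
b_2&=C_F\beta_0\Big(\frac{562}{27}+\frac{5\pi^2}{36}-\frac{\zeta_3}3\Big)
+C_FC_A\Big(-\frac{88}{27}+\frac{7\pi^2}9-\frac{17\pi^4}{180}-10\zeta_3\Big),\notag\\
b_3&=12834-1899.8\,n_l+50.054\,n_l^2 .
\label{inputB}
\end{align}
The last line is eq.~(4.8) of ref.~\cite{CBMS}, where the analytic form is also given. Integrating (\ref{rgeB}) order by order in $a=a(\mu)$, we obtain the three-loop matching factor
\begin{align}
\ln\frac GS&=a\big[\Gamma_0L^2+\gamma_{B0}L+b_1\big]\notag\\
&+a^2\big[\tfrac23\beta_0\Gamma_0L^3+(\Gamma_1+\beta_0\gamma_{B0})L^2+(\gamma_{B1}+2\beta_0b_1)L+b_2\big]\notag\\
&+a^3\Big[\tfrac23\beta_0^2\Gamma_0L^4+\big(\tfrac43\beta_0\Gamma_1+\tfrac43\beta_0^2\gamma_{B0}+\tfrac23\beta_1\Gamma_0\big)L^3\notag\\
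&\qquad+(\Gamma_2+\beta_1\gamma_{B0}+2\beta_0\gamma_{B1}+4\beta_0^2b_1)L^2
+(\gamma_{B2}+4\beta_0b_2+2\beta_1b_1)L+b_3\Big].
\label{three}
\end{align}
For $n_l=4$ this is
\begin{align}
\ln\frac GS&=a\,(5.333L^2+5.333L+7.527)+a^2(29.63L^3+87.21L^2+101.07L+174.84)\notag\\
&\quad+a^3(246.9L^4+1151.6L^3+2387.9L^2+6300.4L+6036).
\end{align}
It is real, and it is the same function of $\ell$ in cases $i)$ and $ii)$.

In case $ii)$, the quasi-shape function is the convolution of $\varphi$ with the Fourier transform of $\cB$ in $\nu$. With $\kappa=\mu/2v^z$, this kernel follows from the expansion of $\cB$ by the replacement
\begin{equation}
L^k\to-\frac{\partial^k}{\partial\eta^k}\left[\frac{e^{\gamma_E\eta}\,\Gamma(1+\eta)\sin(\pi\eta/2)}{\pi}\,
\frac{\kappa^\eta}{|\omega|^{1+\eta}}\right]_{\eta=0},
\label{FT}
\end{equation}
where $\omega$ is the difference of the two momentum variables. The kernel is therefore even in $\omega$ to all orders.

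We have made three checks.

\emph{The one-loop kernel.} Equations (\ref{three}) and (\ref{FT}) give
\begin{equation}
\delta(\omega)+\frac{\alpha_SC_F}{2\pi}\left\{\Big(2+\frac{\pi^2}4\Big)\delta(\omega)
+\left[\frac{2\ln(|\omega|/\kappa)-1}{|\omega|}\right]_\kappa\right\},
\end{equation}
with the subtraction taken over $|\omega|<\kappa$. Moving the two ends of this interval to $-\kappa_1$ and $\kappa_2$ adds $\sum_i[\ln^2(\kappa_i/\kappa)-\ln(\kappa_i/\kappa)]\,\delta(\omega)$ inside the braces. With the interval used in ref.~\cite{Xiong2}, one recovers eq.~(42) of that paper, including its $\delta$ term.

\emph{The exact dependence on $w$.} For an on-shell heavy quark, $G$ is a Wilson line along the contour of step 1. Take a Feynman-gauge propagator proportional to $(x^2)^{\delta-1}$ and define
\begin{equation}
I=\int_0^\infty dy\,(1+2wy+y^2)^{\delta-1}.
\end{equation}
There are three contributions:
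\begin{itemize}
\item the self-energy of the segment, $\mathcal N/[2\delta(1-2\delta)]$;
\item the two vertex graphs, $-\mathcal NwI/\delta$;
\item the exchange between the two heavy lines, $\mathcal N[1/(2\delta)+wI]$.
\end{itemize}
At one loop, $\delta=\epsilon$ and $\mathcal N=4aC_Fe^{2\epsilon L-\gamma_E\epsilon}\Gamma(1-\epsilon)$. The sum is
\begin{equation}
\ln G=\mathcal N\,\frac{1-\delta}\delta\left[\frac1{1-2\delta}-wI\right],
\label{exact}
\end{equation}
which vanishes at $w=1$, as it must. Set $q^2=w^2-1$, change variable to $\rho=1+2wy+y^2$, and write $\int_1^\infty=\int_0^\infty-\int_0^1$. This gives
\begin{equation}
wI=\frac w{2q}\left[(2q)^{2\delta}\,\frac{\Gamma(\delta)\Gamma(1-2\delta)}{\Gamma(1-\delta)}
-\int_0^1\frac{d\rho\,\rho^{\delta-1}}{\sqrt{1+\rho/q^2}}\right].
\end{equation}
Exactly two regions appear, and each is a series in $1/w^2$. At leading power,
\begin{equation}
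\ln G=\mathcal N\,\frac{1-\delta}{2\delta^2(1-2\delta)}
-\mathcal N(2w)^{2\delta}\,\frac{(1-\delta)\Gamma(\delta)\Gamma(1-2\delta)}{2\delta\,\Gamma(1-\delta)} .
\end{equation}
Since $\mathcal N\propto\ell^{2\delta}$, the first term depends only on $\ell$ and the second only on $\tau$. Their finite parts are
\begin{equation}
aC_F\Big(4L^2+4L+4+\frac{\pi^2}6\Big)\qquad\text{and}\qquad
aC_F\Big(-4L_S^2+4L_S-\frac{5\pi^2}6\Big),
\end{equation}
with $L_S=L+\ln2w$. These are the known one-loop values of $\ln\cB$ and $\ln S$. The first correction contained in (\ref{exact}) is
\begin{equation}
-\frac{aC_F}{w^2}\Big[2L(2\chi-1)+2\chi^2-6\chi+\frac{\pi^2}3\Big],\qquad \cosh\chi=w .
\end{equation}
Inserting $k$ quark loops in the gluon line sets $\delta=(k+1)\epsilon$ and changes only $\mathcal N$, which remains proportional to $\ell^{2\delta}$ and independent of $w$. This verifies eq.~(\ref{fact}) directly to all orders at leading $n_l$.

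\emph{The three-loop anomalous dimensions.} The correlator obeys $d\ln G/d\ln\mu=-2\Gamma_{\rm cusp}(\chi)$. At large angle, $\Gamma_{\rm cusp}(\chi)\to\Gamma\chi+2\gamma^Q$. Equations (\ref{rge}), (\ref{fact}) and (\ref{rgeB}) reproduce the term linear in $\chi\simeq\ln2w$, and they require $\gamma_B+\gamma_S=-4\gamma^Q$. The three-loop angle-dependent cusp anomalous dimension \cite{GHKM,soft3} gives
\begin{equation}
-4\gamma^Q=\tfrac{32}3a+(145.878-11.852\,n_l)a^2+(2492.82-395.112\,n_l-1.580\,n_l^2)a^3 .
\end{equation}
This is indeed the sum of the series in (\ref{input}) and (\ref{inputB}), each of which comes from a separate direct computation.

\section{The coefficient function}

In case $i)$, the correlator at Euclidean time $t$ involves $S$ at the same real argument as the moment $N=Qt$ of the spectrum. No analytic continuation of lattice data is needed to compare them. We define the coefficient function by
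\begin{equation}
\mathbf f(\tau)=C_N(w,\mu)\,G(\tau,\tau/w,\mu).
\end{equation}
From eqs.~(\ref{qcd}) and (\ref{fact}),
\begin{equation}
C_N=\frac{H(Q,\mu)\,J(\tau/Q,\mu)}{\cB(\tau/w,\mu)},
\label{C}
\end{equation}
with corrections of order $1/N$, $\Lambda/Q$ and $1/w^2$. The function $S$ has cancelled, and with it all dependence on the hadron and on the soft scale $Q/n$. The remaining scales are
\begin{equation}
Q,\qquad \mu_J=\frac Q{\sqrt n},\qquad \mu_B=\frac{2wQ}n ,
\end{equation}
and all three are much larger than $\Lambda$ for $n\sim Q/\Lambda$ and $w\gg1$. The short-distance dominance conjectured in ref.~\cite{Agl} thus holds to all orders for the present definition of the shape function.

To resum the logarithms, we renormalize $G$ at $\mu=Q$ and introduce
\begin{equation}
U(\mu_i)=2\int_{\mu_i}^Q\frac{d\mu}\mu\,\Gamma\big(a(\mu)\big)\ln\frac\mu{\mu_i},\qquad
V_X(\mu_i)=\int_{\mu_i}^Q\frac{d\mu}\mu\,\gamma_X\big(a(\mu)\big).
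\end{equation}
Solving (\ref{rge}) and (\ref{rgeB}) gives our main result:
\begin{equation}
\boxed{\;
\begin{aligned}
\ln C_N={}&h\big(a(Q)\big)+j\big(a(\mu_J)\big)-b\big(a(\mu_B)\big)\\
&+2U(\mu_J)-U(\mu_B)+V_J(\mu_J)-V_B(\mu_B).
\end{aligned}\;}
\label{main}
\end{equation}
With the series (\ref{input}) and (\ref{inputB}), the hard constants of ref.~\cite{hard3} and the four-loop running coupling, it has N$^3$LL$'$ accuracy. This equals the accuracy to which eq.~(\ref{qcd}) itself is known. For any other renormalization point, one adds $2\int_Q^\mu d\ln\mu'\,(\Gamma\ln2w+2\gamma^Q)$. The one-loop constant for the radiative decay is
\begin{equation}
h_1+j_1-b_1=-C_F(9+\pi^2).
\end{equation}

For comparison with ref.~\cite{Agl}, we write out the NLL terms. Let $a=a(Q)$, $\lambda=\beta_0a\ln n$ and $\lambda_B=2\lambda-2\beta_0a\ln2w$. Then
\begin{equation}
\ln C_N\simeq2E(\lambda)-E(\lambda_B)-\frac{\gamma_{J0}}{2\beta_0}\ln(1-\lambda)+\frac{\gamma_{B0}}{2\beta_0}\ln(1-\lambda_B),
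\end{equation}
where
\begin{align}
E(\lambda)&=\frac{\Gamma_0}{2\beta_0^2a}\big[\lambda+(1-\lambda)\ln(1-\lambda)\big]
-\frac{\Gamma_1}{2\beta_0^2}\big[\lambda+\ln(1-\lambda)\big]\notag\\
&\quad+\frac{\Gamma_0\beta_1}{2\beta_0^3}\Big[\lambda+\ln(1-\lambda)+\tfrac12\ln^2(1-\lambda)\Big].
\end{align}
The same expression, with $\lambda_B\to2\lambda$ and $\gamma_{B0}\to-\gamma_{S0}$, is the QCD form factor of ref.~\cite{Agl}. Its singularity at $2\lambda=1$ is absent from $C_N$.

A natural choice of velocity is $2w=\sqrt n$. Then $\mu_B=\mu_J$, and $C_N$ has no Landau singularity below $n\sim Q^2/\Lambda^2$. Moreover, the $1/w^2$ corrections are then of the same order as the $1/N$ corrections already present in eq.~(\ref{qcd}).

It remains to connect $G$ to its lattice version. Once the velocity has been tuned, the two differ near the continuum limit by the cusp renormalization and by the self-energy of the segment \cite{BNS}:
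\begin{equation}
G_{\rm lat}(t)=Z\,e^{-\delta m\,t/w}\,G(t).
\end{equation}
At fixed $w$ and lattice spacing, $Z$ and $\delta m$ do not depend on $t$. Both drop out of $\partial_t^2\ln G_{\rm lat}$, much as the self-energy drops out of the static force. The linear renormalon of $\cB$ \cite{JSS,GM} is an ambiguity of $\ln\cB$ proportional to $\Lambda\ell$, so the same derivative removes it.

Let $D=\tau\,\partial_\tau$ at fixed $w$ and $Q$, so that $D\ln\mu_J=-1/2$ and $D\ln\mu_B=-1$. Let a dot denote $d/d\ln\mu$ acting on the coupling, and define
\begin{equation}
P_J=\tfrac12\big(\gamma_J-\dot\jmath\,\big),\qquad P_B=\gamma_B-\dot b .
\end{equation}
Differentiating (\ref{main}) once gives
\begin{equation}
D\ln C_N=P_J(\mu_J)-P_B(\mu_B)-2\int_{\mu_B}^{\mu_J}\frac{d\mu}\mu\,\Gamma .
\end{equation}
Using $\tau^2\partial_\tau^2=D^2-D$, we arrive at
\begin{equation}
\begin{aligned}
\partial_\tau^2\ln\mathbf f(\tau)&=\partial_\tau^2\ln G_{\rm lat}(\tau)+\frac{K(\tau)}{\tau^2},\\
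K&=K_J(\mu_J)-K_B(\mu_B)+2\int_{\mu_B}^{\mu_J}\frac{d\mu}\mu\,\Gamma ,
\end{aligned}
\label{finite}
\end{equation}
where
\begin{equation}
K_J=\Gamma-P_J-\tfrac12\dot P_J,\qquad K_B=2\Gamma-P_B-\dot P_B .
\end{equation}
For $n_l=4$,
\begin{equation}
K_J=\tfrac43a+101.21\,a^2+802.1\,a^3,\qquad
K_B=\tfrac{16}3a+73.35\,a^2-1524.7\,a^3 .
\end{equation}
The left-hand side of (\ref{finite}) is the variance of $P_+$ in the spectrum weighted by $e^{-\tau P_+}$. The relation contains no renormalization constant and no hard factor, and it is the same for both decays.

The removal of the renormalon is visible at the next order. The $a^4$ coefficient of $P_B$ is $3.4\times10^5+\gamma_{B3}$, whereas that of $K_B$ is $3.0\times10^3-\gamma_{B3}$. Here $\gamma_{B3}$ is the four-loop anomalous dimension, which we leave undetermined.

The normalization of the spectrum can be restored without lattice perturbation theory. By Taylor's formula,
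\begin{equation}
\ln\mathbf f(\tau)=\ln\mathbf f(\tau_0)+(\tau-\tau_0)\frac{\mathbf f'(\tau_0)}{\mathbf f(\tau_0)}
+\int_{\tau_0}^\tau dt\,(\tau-t)\left[\partial_t^2\ln G_{\rm lat}(t)+\frac{K(t)}{t^2}\right].
\end{equation}
For $1/Q\ll\tau_0\ll1/\Lambda$, the first two terms follow from eq.~(\ref{qcd}) and the local operator expansion of $S$. The leading coefficient of that expansion is known at three loops \cite{soft3}.

A simulation has to meet two conditions.
\begin{enumerate}
\item The velocity $u$ is renormalized on the lattice. It must be tuned, for instance with the dispersion relation of a meson containing $\psi$.
\item The lattice must resolve collinear energies of order $w^2/t$. For $2w=\sqrt n$ these are of order $Q$. A smaller $w$ relaxes this condition, at the price of larger $1/w^2$ corrections.
\end{enumerate}
We have not studied the statistical precision that can be reached, nor the effect of the charm mass.

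\section{Conclusions}

Tilting the Wilson line of the shape function off the light cone multiplies its position-space matrix element by the jet function of a boosted heavy quark, up to corrections quadratic in the inverse velocity. One factor serves both for a moving static quark in Euclidean time and for the HQET quasi-shape function. This raises the matching of the latter from one to three loops. It also raises the coefficient function between a lattice shape function and the decay distributions from NLL to N$^3$LL$'$ accuracy.

The construction avoids the two ingredients that ref.~\cite{Agl} had to assume. Light-like lattice Wilson lines are replaced by moving static quarks, and the lattice renormalization cancels in eq.~(\ref{finite}). The remaining task is the numerical computation of the correlator.

\end{document}
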